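\documentclass[12pt,reqno]{amsart}

\usepackage[letterpaper,margin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem \ref{th:main}}
\newtheorem*{corA}{Corollary \ref{co:main}}
\newtheorem*{thmB}{Theorem \ref{th:non-accessible}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dfn}[1]{\textbf{\boldmath{#1}}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
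\newcommand{\cT}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\AC}{\textup{AC}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Lan}{Lan}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Non-constructible localizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hypercompletion and localization with respect to ordinary homology exist in
every $\infty$-topos.
We show that neither can be constructed in homotopy type theory, even with
the law of excluded middle, propositional resizing and all accessible
localizations.
More precisely, we give a model containing a simply connected type that has
no homology isomorphism to a hypercomplete type in any universe.
We also give a model of a strong axiom of choice in which hypercompletion
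exists and is a lex modality that is not accessible.
Together, these results settle the status of hypercompletion, which was left
open by Rijke, Shulman and Spitters.

The models are sheaves on explicit sites, with universes that are much
smaller than the site.
The main step is to show that such universes are closed under the type
formers.
\end{abstract}

\maketitle

\section{Introduction}

Two basic ways to simplify a homotopy theory are to invert the maps that
induce isomorphisms on homology, following Bousfield~\cite{Bou}, and to invert
the maps that induce isomorphisms on homotopy groups.
The second does nothing to spaces.
In a general $\infty$-topos it is the \emph{hypercompletion}, the universal way
of making Whitehead's theorem true~\cite[Section~6.5.2]{Lur}.
Each of these localizations inverts a proper class of maps, and each is
constructed by a cardinality argument showing that a set of those maps suffices.

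Homotopy type theory can localize at any small family of maps~\cite{RSS}.
This is enough for truncations and for localization at a prime~\cite{CORS}.
To obtain the two localizations above, one would need a substitute for the
cardinality argument.
We prove that there is none.

\subsection*{Background}

By \dfn{homotopy type theory} we mean Martin-L\"of type theory with
$\Sigma$-types, $\Pi$-types, identity types, finite sums, natural numbers,
$W$-types, pushouts and the localization types of~\cite{RSS}, together with
univalent universes $\UU_0 : \UU_1 : \cdots$ closed under these.
Our notation is that of~\cite{Uni}.

By a \dfn{model} we mean an interpretation in a non-trivial $\infty$-topos,
using~\cite{Shu}.
As usual for this semantics, the universes are in the style of Tarski, and their
closure under $W$-types and higher inductive types is up to equivalence.
Statements about provability refer to this form of the theory.
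Our metatheory is ZFC with arbitrarily large inaccessible cardinals.

A subuniverse of a universe $\UU$ is \dfn{reflective} if every type in $\UU$ has
an initial map to a type in the subuniverse.
It is \dfn{accessible} if it consists of the local types for a family of maps
$f : \prod_{i:I} (A_i \to B_i)$ with $I$, $A_i$ and $B_i$ in $\UU$.

A type or map is \dfn{$\infty$-connected} if it is $n$-connected for every $n$.
A type $Y : \UU$ is \dfn{hypercomplete} if $Y \to Y^A$ is an equivalence for
every $\infty$-connected $A : \UU$.
For an abelian group $G$, the homology groups of a type are
\[
  H_n(Y;G) :\equiv \colim_m \, \pi_{n+m}\bigl(Y_+ \wedge K(G,m)\bigr) ;
\]
see~\cite{CS}.
An \dfn{$HG$-equivalence} is a map inducing isomorphisms on these groups,
and $Y : \UU$ is \dfn{$HG$-local} if it is local for all $HG$-equivalences in $\UU$.

\subsection*{Motivation}

Rijke, Shulman and Spitters study hypercompletion without constructing it.
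In their diagram of the known modalities it appears with a question
mark~\cite[Figure~1]{RSS}.
The difficulty is that the $\infty$-connected types in $\UU$ form a large family.

Christensen~\cite{Chr}, looking for interesting non-accessible reflective
subuniverses, found that largeness need not be an obstacle.
He proved, using propositional resizing, that for \emph{any} family $f$ of
$(n-1)$-connected maps, the $n$-truncated $f$-local types are reflective.
Putting $n = \infty$ in this statement would produce the hypercompletion.
So it is natural to ask whether hypercompletion can be constructed from resizing,
and whether it must be accessible when it exists.

Unlike the example of~\cite{CSS} studied in~\cite{Chr}, these questions cannot be
settled by varying the set theory under a standard model.
The localizations are accessible in every $\infty$-topos, so all sufficiently
large universes are closed under them.

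\subsection*{Main results}

The answer to both questions is no.

\begin{thmA}
Let $k$ be $\Z/p$ or $\Q$.
There is a model of homotopy type theory with the law of excluded middle,
and a simply connected type $X : \UU_0$ in it, such that the following holds in
the model for each $i$: no map from $X$ to a hypercomplete type in $\UU_i$ is
an $Hk$-equivalence.
\end{thmA}

\begin{corA}
In this model, for each $i$, none of the following subuniverses of $\UU_i$ is reflective:
the hypercomplete types, the $Hk$-local types, and the $H\Z$-local types.
\end{corA}

Excluded middle implies propositional resizing, so the theorem of~\cite{Chr}
does not extend to $n = \infty$, and Bousfield's theorem is not provable.
Since the same $X$ works for every $i$, it does not help to let the
localization raise the universe level.

For the second question, let $\AC_\infty$ be the axiom that every family of merely
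inhabited types indexed by a set merely has a section.

\begin{thmB}
There is a model of homotopy type theory with $\AC_\infty$ in which, for each $i$,
the hypercomplete types in $\UU_i$ form a lex modality that is not accessible.
\end{thmB}

The idea of the first model is as follows.
It contains a generic tower of chain complexes
\[
  Z_0 \longleftarrow Z_1 \longleftarrow \cdots \longleftarrow Z_\alpha \longleftarrow \cdots ,
\]
indexed by a large ordinal, in which each step is zero on homology.
It also contains, for each $\alpha$, a generic $\infty$-connected object
$A_\alpha$ mapping to $Z_\alpha$.
A hypercompletion of $Z_0$ must kill every $A_\alpha$.
Because the ordinals are well-founded, it kills no $Z_\alpha$.
On the other hand, a type built using the rules of type theory only sees a
bounded part of the tower, and beyond that part it cannot tell $A_\alpha$ from $Z_\alpha$.

\subsection*{Organization}

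In Section~\ref{se:site} we define the site.
In Section~\ref{se:bounded} we study the sheaves that see a bounded part of the
tower, and in Section~\ref{se:universes} we assemble them into universes.
Section~\ref{se:main} proves the main theorem.
The short Section~\ref{se:non-accessible} gives the second model.
In Section~\ref{se:pastwork} we compare our results with earlier ones.

\section{The site}\label{se:site}

From now on we work in the metatheory, using the language of~\cite{Lur}.
Fix $k = \Z/p$ or $\Q$.
Write $D(k)$ for its derived $\infty$-category and $\cS$ for the $\infty$-category of spaces.
Fix inaccessible cardinals $\kappa_0 < \kappa_1 < \cdots$, with supremum $\theta$.

\subsection{Marked cell complexes}

Let $J$ be the poset with two elements $\alpha$ and $\alpha^*$ for each ordinal
$\alpha < \theta$, whose order is generated by the order of the ordinals and the
relations $\alpha < \alpha^*$.
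Both $\alpha$ and $\alpha^*$ are said to have \dfn{height} $\alpha$.
For $j \in J$, the \dfn{cell} $k_j : J^{\mathrm{op}} \to D(k)$ is the free diagram
on a generator at $j$.
It has value $k$ at each $i \leq j$ and $0$ elsewhere, and
$\Map(k_j, V) \simeq \Omega^\infty V_j$.

Let $\cT$ be the smallest full stable subcategory of $\Fun(J^{\mathrm{op}}, D(k))$
containing the cells.
Each object of $\cT$ is built from finitely many shifted cells.
For $\alpha < \theta$, define an exact functor $\gr_\alpha : \cT \to D(k)$ by
\[
  \gr_\alpha V = \cofib(V_{\alpha+1} \oplus V_{\alpha^*} \to V_\alpha) .
\]
It sends $k_\alpha$ to $k$ and all other cells to $0$.
Hence $\bigoplus_\alpha H_*(\gr_\alpha V)$ is finite-dimensional.
The composite $\gr_\alpha V \to \Sigma V_{\alpha+1} \to \Sigma \gr_{\alpha+1} V$
induces a natural map $\partial$ on homology.

\begin{defn}
A \dfn{marking} of $V \in \cT$ is a family $N$ of graded subspaces
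$N_\alpha \subseteq H_*(\gr_\alpha V)$ such that $\partial N_\alpha \subseteq N_{\alpha+1}$.
Markings pull back along maps in $\cT$, by taking preimages.
Let $\cC$ be the $\infty$-category of elements of this presheaf of sets.
Thus an object of $\cC$ is a pair $(V,N)$, and the morphisms
$(V,N) \to (V',N')$ are the components of $\Map(V,V')$ on which $N'$ pulls back to $N$.
\end{defn}

We usually omit $N$ from the notation.
Each $V$ has only countably many markings.
A marking records in advance which classes are going to die.
Its only purpose is to make excluded middle hold.

\begin{lem}\label{le:amalgam}
Given morphisms $V \to V'$ and $V \to V''$ in $\cC$, mark the pushout
$V' \sqcup_V V''$ in $\cT$ by the sum of the images of $N'$ and $N''$.
This defines a functor $\cC_{V/} \times \cC_{V/} \to \cC_{V/}$, which receives
natural morphisms from $V'$ and $V''$.
\end{lem}

\begin{proof}
Let $V' \to V'_1$ and $V'' \to V''_1$ be morphisms under $V$, and let $P \to P_1$ be
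the induced map of pushouts.
We check that it respects the markings at each level $\alpha$.
Write $H$ for $H_* \gr_\alpha$.

Marked classes clearly go to marked classes.
Conversely, suppose that $x \in HP$ maps to $n' + n''$, where $n' \in HV'_1$ and
$n'' \in HV''_1$ are marked.
The Mayer--Vietoris boundary of $x$ in $HV$ can be computed in $P_1$, so it vanishes.
Thus $x = x' + x''$ with $x' \in HV'$ and $x'' \in HV''$.
By exactness of the sequence for $P_1$, there is $w \in HV$ such that
$x' - w$ maps to $n'$ and $x'' + w$ maps to $n''$.
These two classes are therefore marked, and their sum is $x$.

The natural morphisms are obtained by taking one of the two arguments to be $V$.
\end{proof}

Taking $V = 0$ gives a functorial direct sum on $\cC$.

\subsection{The topos}

Our site is $\cC^{\mathrm{op}}$.
So a \dfn{presheaf} is a covariant functor $\cC \to \cS$, the representable
presheaves are $y(V) = \cC(V,-)$, and a \dfn{sieve} on $V$ is a subobject of $y(V)$.
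By Lemma~\ref{le:amalgam}, the non-empty sieves form a Grothendieck topology.
Let $\cE$ be the $\infty$-topos of sheaves, and let $h(V)$ be the sheafification of $y(V)$.
Every morphism $V \to V'$ gives an effective epimorphism $h(V') \to h(V)$,
and $h(0)$ is terminal.

Directly from the definition of $\cC$,
\begin{equation}\label{eq:pullback}
  y(V') \times_{y(V)} y(V'') \simeq \coprod_N y(V' \sqcup_V V'', N) ,
\end{equation}
where $N$ runs over the countable set of markings that pull back to $N'$ and $N''$.

\begin{lem}\label{le:sheaves}
A presheaf is a sheaf if and only if it satisfies descent for the non-empty
countably generated sieves.
Sheaves are closed under $\omega_1$-filtered colimits of presheaves.
\end{lem}

\begin{proof}
These sieves are stable under pullback, by~\eqref{eq:pullback}.
Any covering sieve $R'$ contains one of them, say $R$, and $R \to R'$ is a colimit of
pullbacks of $R \to y(V)$ to representables.
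This gives the first claim.

The sieve generated by countably many $V \to V_i$ is the colimit of the \v{C}ech
nerve of $\coprod_i y(V_i) \to y(V)$.
By~\eqref{eq:pullback}, the terms of this nerve are countable coproducts of representables.
So descent involves only countable limits of values, and these commute with
$\omega_1$-filtered colimits.
\end{proof}

\begin{lem}\label{le:atom}
Each $h(V)$ has exactly two subobjects, and $\cE$ satisfies excluded middle.
\end{lem}

\begin{proof}
Subobjects of $h(V)$ correspond to closed sieves on $V$, and these are the empty
sieve and the maximal one.
For any subobject $P$ of a sheaf $\Gamma$, the map $P \sqcup \lnot P \to \Gamma$ is
thus an equivalence after pullback to each $h(V)$.
\end{proof}

\subsection{Forgetting markings}

For a limit ordinal $\delta < \theta$, define $\cD_\delta$ in the same way as $\cC$,
but with markings only at the levels $\alpha < \delta$.
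Formula~\eqref{eq:pullback} holds in $\cD_\delta$ as well.

Let $\cC^\circ \subseteq \cC$ be the full subcategory of objects with $N = 0$ and with
$V_{\alpha^*} = 0$ for all $\alpha$.
Its morphisms are the maps that are injective on each $H_* \gr_\alpha$.
It is closed under the operation of Lemma~\ref{le:amalgam}, so its non-empty sieves
also form a topology.

\begin{lem}\label{le:forget}
Let $u$ be either of the forgetful functors $\cC \to \cD_\delta$ and $\cC^\circ \to \cT$.
Let $R$ be a sieve on an object $V$ of the domain, and let $uR$ be the sieve on $uV$
that it generates.
Then $\Map(uR, \Phi) \simeq \Map(R, \Phi \circ u)$ for every presheaf $\Phi$ on the codomain.
\end{lem}

\begin{proof}
Regard the sieves as full subcategories of the coslices, so that the two sides are
limits over $uR$ and $R$.
By the dual of~\cite[Theorem~4.1.3.1]{Lur}, it suffices to show that for each
$uV \to W$ in $uR$, the following $\infty$-category $K$ is weakly contractible.
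An object of $K$ is a morphism $V \to V'$ in $R$ together with a morphism $uV' \to W$
under $uV$.

By the definition of $uR$, $K$ is non-empty.
For $V', V'' \in K$, let $V' * V''$ be $V' \sqcup_V V''$ with its induced map to $W$.
At the levels that $u$ remembers, give it the marking pulled back from $W$.
At the other levels, give it the marking of Lemma~\ref{le:amalgam}.
This is a marking, since $\delta$ is a limit ordinal in the first case and the
marking is zero in the second.
The proof of Lemma~\ref{le:amalgam} works one level at a time, so $*$ is a functor
$K \times K \to K$ with natural morphisms $V' \to V' * V'' \leftarrow V''$.
Fixing $V''$ gives a zigzag from the identity of $K$ to a constant functor.
\end{proof}

\section{Bounded sheaves}\label{se:bounded}

In this section, $\beta$ and $\delta$ denote ordinals below $\theta$ of uncountable cofinality.

Let $\cC_\delta \subseteq \cC$ be the full subcategory of objects built from cells of
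height less than $\delta$.
This is just $\cC$ with $\delta$ in place of $\theta$, so
Section~\ref{se:site} applies to it.
A morphism $V \to V'$ in $\cC$ is a \dfn{$\delta$-equivalence} if $V_j \to V'_j$ is an
equivalence for all $j$ of height less than $\delta$.
In that case $\cC(W,V) \simeq \cC(W,V')$ for all $W \in \cC_\delta$.

For an ordinal $\gamma$ and $V \in \cT$, let $t_\gamma V$ agree with $V$ at $\gamma$
and at the elements of height less than $\gamma$, and be zero elsewhere.
The functor $t_\gamma$ is exact.
It sends $k_j$ to $k_\gamma$ when $j > \gamma$ and fixes the other cells, so it
preserves $\cT$.
There are natural maps $t_\gamma V \to t_{\gamma'} V \to V$ for $\gamma < \gamma'$, and
\[
  \gr_\alpha t_\gamma V \simeq
  \begin{cases}
    \gr_\alpha V & \text{if } \alpha < \gamma, \\
    V_\gamma     & \text{if } \alpha = \gamma, \\
    0            & \text{if } \alpha > \gamma.
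  \end{cases}
\]
Now let $V \in \cC$ and suppose that $\gr_\gamma V = 0$.
This excludes finitely many $\gamma$, and we omit those without comment.
Let $V^\gamma$ be $t_\gamma V$, marked as $V$ is below $\gamma$ and with
\emph{every} class marked at level $\gamma$.
Then $V^\gamma \to V^{\gamma'} \to V$ are morphisms in $\cC$.

For $W \in \cC_\delta$, we have $\cC(W,V^\gamma) \simeq \cC(W,V)$ for all large
$\gamma < \delta$.
So the left Kan extension to $\cC$ of a presheaf $Y$ on $\cC_\delta$ is given by
\begin{equation}\label{eq:Lan}
  (\Lan Y)(V) \simeq \colim_{\gamma < \delta} Y(V^\gamma) .
\end{equation}
The key fact is that no sheafification is needed.

\begin{prop}\label{pr:Lan}
If $Y$ is a sheaf on $\cC_\delta$, then $\Lan Y$ is a sheaf on $\cC$.
\end{prop}

\begin{proof}
Let $\Phi$ be the left Kan extension of $Y$ along $\cC_\delta \subseteq \cD_\delta$.
It is also given by~\eqref{eq:Lan}, and $\Lan Y \simeq \Phi \circ u$.
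By Lemmas~\ref{le:sheaves} and~\ref{le:forget}, it suffices to show that $\Phi$
satisfies descent for the sieve $R$ generated by a non-empty countable family
$V \to V_i$ in $\cD_\delta$.

As $\delta$ has uncountable cofinality, there is $\gamma_0 < \delta$ such that
$\gr_\alpha$ vanishes on $V$ and all the $V_i$ for $\gamma_0 \leq \alpha < \delta$.
Let $\cD' \subseteq \cD_\delta$ be the full subcategory of all objects with this property.
It contains the objects that occur in the \v{C}ech nerve of our family.

For $T \in \cD'$ and $\gamma_0 < \gamma < \delta$, define a presheaf $M_\gamma(T)$ on
$\cC_\delta$.
Its value at $W$ is the space of those maps $t_\gamma T \to W$ in $\cT$ that pull
back the marking of $W$ to that of $T$ at the levels below $\gamma$.
Nothing is required at level $\gamma$.
These presheaves are contravariant in $T$ and $\gamma$, and have two properties.
\begin{enumerate}
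\item[(a)] $M_\gamma(T') \times_{M_\gamma(T)} M_\gamma(T'') \simeq
\coprod_N M_\gamma(T' \sqcup_T T'', N)$, with the same index set as
in~\eqref{eq:pullback} for $\cD_\delta$.
This holds because $t_\gamma$ preserves pushouts and a marking of an object of $\cD'$ is
concentrated at the levels below $\gamma_0$.
\item[(b)] $y(T^\gamma)$ is a subobject of $M_\gamma(T)$, and for $\gamma < \gamma'$ the map
$M_{\gamma'}(T) \to M_\gamma(T)$ factors through it.
Indeed, $\gr_\gamma t_{\gamma'} T = 0$, so a map that extends over $t_{\gamma'} T$
kills every class at level $\gamma$.
\end{enumerate}
By (b), $\Phi(T) \simeq \colim_\gamma \Map(M_\gamma(T), Y)$, naturally in $T \in \cD'$.

Let $I_\gamma$ be the image of $\coprod_i M_\gamma(V_i) \to M_\gamma(V)$.
By (a), $M_\gamma$ takes the \v{C}ech nerve of our family to the \v{C}ech nerve of this map.
Since colimits over $\delta$ commute with countable limits,
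\[
  \Map(R, \Phi) \simeq \colim_\gamma \Map(I_\gamma, Y) .
\]
Any one of the morphisms $V^\gamma \to V_i^\gamma$ is a cover in $\cC_\delta$.
So after sheafification, $I_\gamma$ lies between $y(V^\gamma)$ and $M_\gamma(V)$.
By (b) again, the displayed colimit is $\Phi(V)$, as required.
\end{proof}

Let $\cE_\delta \subseteq \cE$ be the full subcategory of sheaves of the form $\Lan Y$,
with $Y$ a sheaf on $\cC_\delta$.

\begin{cor}\label{co:bounded}
The subcategory $\cE_\delta$ is closed under finite limits and small colimits, and is
generated under colimits by the $h(W)$ with $W \in \cC_\delta$.
Its objects invert $\delta$-equivalences.
Conversely, a sheaf that inverts $\beta$-equivalences for some $\beta < \delta$ lies
in $\cE_\delta$.
\end{cor}

\begin{proof}
A family in $\cC_\delta$ has the same \v{C}ech nerve in $\cC_\delta$ and in $\cC$, so
restriction preserves sheaves.
By Proposition~\ref{pr:Lan}, $\Lan$ is a fully faithful left adjoint to restriction of
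sheaves, and by~\eqref{eq:Lan} it is left exact.
This gives the first sentence.
The second holds for any left Kan extension from $\cC_\delta$.
For the third, use~\eqref{eq:Lan} and the fact that $V^\gamma \to V$ is a
$\beta$-equivalence when $\gamma \geq \beta$.
\end{proof}

For the rest of the section, let $\kappa$ be one of the $\kappa_i$.

\begin{defn}
A sheaf is \dfn{$\kappa$-bounded} if it lies in $\cE_\delta$ for some $\delta < \kappa$
and its values are $\kappa$-small spaces.
We write $\cK_\kappa \subseteq \cE$ for the full subcategory of these.
\end{defn}

For $\delta < \kappa$, the site $\cC_\delta$ is $\kappa$-small.
Since $\kappa$ is inaccessible, the small object argument shows that localizing at fewer
than $\kappa$ maps between $\kappa$-small presheaves on $\cC_\delta$ preserves
$\kappa$-smallness.
This applies in particular to sheafification.
So $\cK_\kappa$ contains $h(W)$ for $W \in \cC_\delta$, and it is closed under finite
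limits and $\kappa$-small colimits.

For the other type formers, we must understand the fibres of a bounded family over an
arbitrary representable.

\begin{lem}\label{le:fibres}
Let $\beta < \kappa$ and let $A \to \Gamma$ be a map in $\cK_\kappa \cap \cE_\beta$.
There is an uncountable regular cardinal $\mu < \kappa$ such that the following hold for
every $V \in \cC$ and every $p : h(V) \to \Gamma$.
\begin{enumerate}
\item The sheaf $h(V) \times_\Gamma A$ is a $\mu$-small colimit of representables.
\item If $V \to V'$ is a $\beta$-equivalence and $Y \in \cE_\beta$, then
\[
  \Map(h(V) \times_\Gamma A, Y) \simeq \Map(h(V') \times_\Gamma A, Y) .
\]
\item If $\delta > \beta$ has cofinality at least $\mu$ and $Y \in \cE_\delta$, then
\[
  \colim_{\beta \leq \gamma < \delta} \Map(h(V^\gamma) \times_\Gamma A, Y)
  \simeq \Map(h(V) \times_\Gamma A, Y) .
\]
\end{enumerate}
\end{lem}

In (3), we use that $\Gamma(V^\gamma) \simeq \Gamma(V)$, so that $p$ factors uniquely
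through $h(V^\gamma)$.

\begin{proof}
By~\eqref{eq:Lan}, there is a morphism $W \to V$ with $W \in \cC_\beta$ such that $p$
factors through $h(W)$.
The presheaf $y(W) \times_\Gamma A$ on $\cC_\beta$ is the colimit of representables
$y(W_s) \to y(W)$, indexed by its $\infty$-category of elements.
Choose $\mu$ so that these indexing categories are $\mu$-small for all $W \in \cC_\beta$
and all points of $\Gamma(W)$.
Sheafifying and pulling back, we get from~\eqref{eq:pullback} that
\[
  h(V) \times_\Gamma A \simeq \colim_s \coprod_N h(V \sqcup_W W_s, N) .
\]
This proves (1).

At levels $\alpha \geq \beta$ we have $\gr_\alpha(V \sqcup_W W_s) \simeq \gr_\alpha V$,
so $N_\alpha$ is forced.
The choices at the other levels depend only on the part of $V$ of height less than $\beta$.
So a $\beta$-equivalence $V \to V'$ identifies the index sets of the coproducts, and
induces $\beta$-equivalences between corresponding terms.
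This proves (2).

For (3), apply the same observation to $V^\gamma \to V$.
The term corresponding to $(V \sqcup_W W_s, N)$ is $(V \sqcup_W W_s, N)^\gamma$.
Now use~\eqref{eq:Lan} and the fact that colimits over $\delta$ commute with $\mu$-small limits.
\end{proof}

\begin{prop}\label{pr:closure}
Dependent products, $W$-types and localizations, formed in a slice of $\cE$ from data
in $\cK_\kappa$, are again in $\cK_\kappa$.
\end{prop}

\begin{proof}
In each case, choose $\beta < \kappa$ so that the data lie in $\cE_\beta$.

Given $B \to A \to \Gamma$, let $\Pi \to \Gamma$ be the dependent product.
The fibre of $\Pi(V) \to \Gamma(V)$ over $p$ is the fibre of
\[
  \Map(h(V) \times_\Gamma A, B) \lra \Map(h(V) \times_\Gamma A, A)
\]
over the projection.
By Lemma~\ref{le:fibres}(1) it is $\kappa$-small, and by Lemma~\ref{le:fibres}(2) the
sheaf $\Pi$ inverts $\beta$-equivalences.
So $\Pi \in \cE_{\beta + \omega_1}$ by Corollary~\ref{co:bounded}, and $\Pi$ is $\kappa$-bounded.

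The same description, with Lemma~\ref{le:sheaves}, shows that dependent product along
a map in $\cK_\kappa$ preserves $\mu$-filtered colimits for some $\mu < \kappa$.
Hence so does the polynomial functor defining a $W$-type.
Its initial algebra is therefore the $\mu$th stage of its initial chain, and every stage
up to this one is $\kappa$-bounded.

Finally, let $f : A \to B$ be a map over $I$, and let $I$ and $Y$ be objects over $\Gamma$.
An object of $\cE_{/\Gamma}$ is $f$-local in the sense of type theory exactly when it is
local for the maps
\[
  f_p : h(V) \times_I A \lra h(V) \times_I B , \qquad p : h(V) \to I , \quad V \in \cC .
\]
Choose $\mu$ as in Lemma~\ref{le:fibres} for both $A \to I$ and $B \to I$, and put
$\delta = \beta + \mu$.
Let $Y \to Y'$ be the localization in $(\cE_\delta)_{/\Gamma}$ at those $f_p$ with
$V \in \cC_\delta$.
There are fewer than $\kappa$ of them, so $Y'$ is $\kappa$-bounded.
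Since $\cE_\delta$ is closed under colimits, $Y \to Y'$ is inverted by every $f$-local
object of $\cE_{/\Gamma}$.
By Lemma~\ref{le:fibres}(3), applied to maps into $Y'$ and into $\Gamma$, the object $Y'$
is local for \emph{all} of the $f_p$.
So it is the $f$-localization of $Y$.
\end{proof}

\section{Universes}\label{se:universes}

By~\cite{Shu}, the type formers listed in the introduction can be interpreted in a
model category presenting $\cE$.
Moreover, for every sufficiently large inaccessible $\lambda$, there is a strict univalent
universe $\VV$ that classifies the relatively $\lambda$-compact maps and is closed under
$\Sigma$-types, $\Pi$-types and identity types.
Fix one with $\lambda > \theta$.
Our universes will be subobjects of $\VV$, so they are automatically univalent.

For a map $B \to \Gamma$ in $\cK_\kappa$, let $I(B) \subseteq \VV$ be the image of its
classifying map.
The next lemma is a semantic form of the join construction~\cite{Rij}.

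\begin{lem}\label{le:image}
The sheaf $I(B)$ and the total space of the universal family over it are $\kappa$-bounded.
\end{lem}

\begin{proof}
By univalence, $\Gamma \times_\VV \Gamma$ is $\sum_{x,x' : \Gamma} (B_x \simeq B_{x'})$,
which is $\kappa$-bounded by Proposition~\ref{pr:closure}.
Taking pullbacks, so is each term of the \v{C}ech nerve of $\Gamma \to \VV$, and so is the
pullback of $B$ to each term.
The two sheaves in question are the colimits of these simplicial objects.
\end{proof}

\begin{defn}
Let $\UU_i \subseteq \VV$ be the union of the $I(B)$, over all maps $B \to \Gamma$
in $\cK_{\kappa_i}$.
\end{defn}

\begin{lem}\label{le:factor}
Let $A \to \Gamma$ be a map in $\cK_{\kappa_i}$ and let $h(V) \to \Gamma$ be any map.
Every map $h(V) \times_\Gamma A \to \UU_i$ factors through $I(B)$ for some map
$B \to \Gamma'$ in $\cK_{\kappa_i}$.
In particular, a family over $h(V)$ that is classified by $\UU_i$ is a pullback of a map
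in $\cK_{\kappa_i}$.
\end{lem}

\begin{proof}
By Lemma~\ref{le:fibres}(1), the domain is covered by fewer than $\kappa_i$ representables.
By Lemma~\ref{le:atom}, each of them maps into some $I(B_s)$.
Take $B$ to be the coproduct of the families $B_s$.
For the last claim, take $A = \Gamma = 1$ and use Lemma~\ref{le:image}.
\end{proof}

\begin{thm}\label{th:model}
With the universes $\UU_i$, the $\infty$-topos $\cE$ is a model of homotopy type theory
and the law of excluded middle.
\end{thm}

\begin{proof}
Excluded middle is Lemma~\ref{le:atom}.
Up to equivalence, $\cK_{\kappa_i}$ has $\kappa_i$ maps.
Their coproduct is a map $B \to \Gamma$ in $\cK_{\kappa_{i+1}}$, and $\UU_i = I(B)$.
So $\UU_i$ is $\kappa_{i+1}$-bounded by Lemma~\ref{le:image}, which gives
$\UU_i : \UU_{i+1}$.
Clearly $\UU_i \subseteq \UU_{i+1}$.

It remains to show that $\UU_i$ is closed under each type former.
This says that a certain map to $\VV$ factors through the subobject $\UU_i$, so it can be
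checked for inputs given in a representable context $h(V)$.
Write $\cK$ for $\cK_{\kappa_i}$.
By Section~\ref{se:bounded}, $\cK$ is closed under all of the type formers, and these
commute with pullback.
So it suffices to show that any input over $h(V)$ is pulled back, along some
$h(V) \to \Gamma$, from an input lying in $\cK$.

An input is a finite list of families and terms, each depending on the earlier ones.
We treat them in turn, starting from $\Gamma = 1$.
Suppose that the next item is a term.
Then we have maps $B \to A \to \Gamma$ in $\cK$ and a section of $B$ over
$h(V) \times_\Gamma A$.
This is a lift of $h(V) \to \Gamma$ to the dependent product $\Gamma'$, which is in $\cK$.
Replace $\Gamma$ by $\Gamma'$, over which the term is defined.
Suppose instead that the next item is a family $h(V) \times_\Gamma A \to \UU_i$.
By Lemma~\ref{le:factor}, it is a term of some $I(B)$.
By Lemma~\ref{le:image}, the previous case applies, and the resulting family is a map in $\cK$.
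\end{proof}

\section{A type with no hypercompletion}\label{se:main}

We first use the subcategory $\cC^\circ$ to detect classes that survive in the hypercompletion.

\begin{lem}\label{le:dense}
Every object of $\cC$ has a morphism to an object of $\cC^\circ$.
\end{lem}

\begin{proof}
The cofibre of the natural map $\bigoplus_\alpha V_{\alpha^*} \otimes k_{\alpha^*} \to V$,
in which the sum is finite, has the same $\gr_\alpha$ as $V$.
So we may assume that all $V_{\alpha^*}$ vanish.

We now use induction on the total dimension of $N$.
Let $\alpha$ be largest with $N_\alpha \neq 0$, and let $x \in N_\alpha$ be a non-zero class
of degree $n$.
Let $c \in H_{n-1}(V_{\alpha+1})$ be its boundary.
The image of $c$ in $H_*(\gr_{\alpha+1} V)$ is $\partial x \in N_{\alpha+1} = 0$.
So if $V'$ is the cofibre of $c : \Sigma^{n-1} k_{\alpha+1} \to V$, then $V \to V'$ is
injective on the homology of every graded piece.
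In $V'$, the class $x$ lifts to $\tilde{x} \in H_n(V'_\alpha)$.
Let $V''$ be the cofibre of $\tilde{x} : \Sigma^n k_\alpha \to V'$.
On the homology of the graded pieces, the kernel of $V \to V''$ is spanned by $x$.
So the image of $N$ is a marking of $V''$ that pulls back to $N$ and has smaller dimension.
\end{proof}

Let $\cH$ be the $\infty$-topos of hypercomplete sheaves on $\cC^\circ$.
Restricting a presheaf to $\cC^\circ$ and then hypersheafifying preserves colimits and
finite limits.
By Lemmas~\ref{le:amalgam} and~\ref{le:dense}, it sends each covering sieve $R \to y(V)$
to an effective epimorphism, hence to an equivalence.
So it induces a left exact, colimit preserving functor
\[
  \rho : \cE \lra \cH .
\]

Call a functor $F : \cC^\circ \to D(k)$ a \dfn{hypersheaf} if $\Omega^\infty \Sigma^m F$
is a hypercomplete sheaf for every $m \in \Z$.
Hypersheaves are closed under shifts and limits, hence under extensions.
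The next result is where well-foundedness is used.

\begin{prop}\label{pr:hypersheaf}
The functor $Z : \cC^\circ \to D(k)$ given by $Z(V) = V_0$ is a hypersheaf.
\end{prop}

\begin{proof}
Fix $\alpha$ and $n$, and let $F(T) = H_n(\gr_\alpha T)$, regarded as a functor
$\cT \to D(k)$ concentrated in degree $0$.
We first show that its restriction to $\cC^\circ$ is a sheaf.

Let $f : T \to T'$ be a map in $\cT$ that is injective on $H_* \gr_\alpha$.
Since $k$ is a field, $\gr_\alpha f$ is split, and we can write $F(T') = F(T) \oplus Q$.
Applying $F$ to the iterated pushouts $T' \sqcup_T \cdots \sqcup_T T'$ gives the
cosimplicial vector space $[m] \mapsto F(T) \oplus \bigoplus_{[m]} Q$.
The second summand has normalized complex $Q \xrightarrow{\simeq} Q$, so its totalization is zero.
Thus $F$ satisfies descent for the sieve generated by $f$.
Such maps $f$ are stable under pushout.
So, as in Lemma~\ref{le:sheaves}, $F$ satisfies descent for every sieve in $\cT$ that
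contains one.
By Lemma~\ref{le:forget}, $F$ restricts to a sheaf on $\cC^\circ$.
Truncated sheaves are hypercomplete, so it is a hypersheaf.

The objectwise Postnikov tower of $\Omega^\infty \Sigma^m \gr_\alpha$ converges to it.
Each stage is $\Omega^\infty$ of a finite extension of shifts of such functors $F$.
Hence $\gr_\alpha$ is a hypersheaf.

Now put $F_\alpha(V) = \cofib(V_\alpha \to V_0)$ for $\alpha < \theta$, and $F_\theta = Z$.
We have $F_0 = 0$, and there are fibre sequences
$\gr_\alpha \to F_{\alpha+1} \to F_\alpha$ on $\cC^\circ$.
If $\alpha \leq \theta$ is a limit ordinal, then $F_\alpha(V) \to F_\gamma(V)$ is an
equivalence for all large $\gamma < \alpha$, because $V$ has finitely many cells.
So $F_\alpha \simeq \lim_{\gamma < \alpha} F_\gamma$.
By transfinite induction, every $F_\alpha$ is a hypersheaf.
\end{proof}

We recall how homology is interpreted.
In an $\infty$-topos, the groups $H_n(Y;k)$ are the homotopy sheaves of the free
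$k$-module spectrum $k[Y]$.
They are preserved by left exact, colimit preserving functors.
So a map $g$ is an $Hk$-equivalence if and only if $k[g]$ becomes an equivalence in the
hypercompletion, and likewise for $\Z$.
It follows that $\infty$-connected maps are $H\Z$-equivalences, that $H\Z$-equivalences are
$Hk$-equivalences, and that $\Omega^\infty$ of a hypercomplete $k$-module spectrum is local
for $Hk$-equivalences.
For types in a context, the same statements apply in the slice.

\begin{thm}\label{th:main}
Let $k$ be $\Z/p$ or $\Q$.
There is a model of homotopy type theory with the law of excluded middle,
and a simply connected type $X : \UU_0$ in it, such that the following holds in
the model for each $i$: no map from $X$ to a hypercomplete type in $\UU_i$ is
an $Hk$-equivalence.
\end{thm}

\begin{proof}
We use the model of Theorem~\ref{th:model}.
Let $\bar{X}$ be the sheafification of the presheaf $V \mapsto \Omega^\infty V_0$ on $\cC$.
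It is the coproduct of $h(k_0, N)$ over the two markings $N$ of the cell $k_0$, so it is
in $\UU_0$.
By Proposition~\ref{pr:hypersheaf}, $\rho \bar{X} \simeq \Omega^\infty Z$.
Let $X$ be the fibre of $\bar{X} \to \|\bar{X}\|_1$ over $|0|$.
This is a simply connected type in $\UU_0$.

We must show that the sheaf of $Hk$-equivalences from $X$ to a hypercomplete type in
$\UU_i$ is empty.
If not, it has a section over some $h(V)$, and by Lemma~\ref{le:dense} we may take
$V \in \cC^\circ$.
We then have a family $Y \to h(V)$ of hypercomplete types in $\UU_i$ and a fibrewise
$Hk$-equivalence
\[
  g : X \times h(V) \lra Y .
\]
The constant family $Y' = \|\bar{X}\|_1 \times h(V)$ also consists of hypercomplete types
in $\UU_i$.
By Lemma~\ref{le:factor}, there is $\delta < \kappa_i$ such that both families are
pullbacks of maps in $\cE_\delta$.

Consider three objects of $\cC$: the cell $P = k_\delta$ with everything marked, the cell
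$A = k_{\delta^*}$, and the cell $Q = k_{\delta+1}$ with the zero marking.
The inclusions $P \to A$ and $P \to Q$ and the map $P \to 0$ are morphisms in $\cC$.

The sheaf $h(A)$ is $\kappa_i$-bounded, and we claim that it is $\infty$-connected.
All $\gr_\alpha$ vanish on $A$, so every map out of $A$ is a morphism in $\cC$, and
$h(A)^{S^n} \simeq h(S^n_+ \otimes A)$.
Thus $h(A) \to 1$ and all the diagonals $h(A) \to h(A)^{S^n}$ come from morphisms in $\cC$.
They are therefore effective epimorphisms, which proves the claim.

For an object $V'$ under $V$, write $Y[V']$ for the space of sections of $Y$ over $h(V')$.
Consider the maps
\[
  Y[V] \lra Y[V \oplus P] \lra Y[V \oplus A] .
\]
By~\eqref{eq:pullback}, $h(V \oplus A) \simeq h(V) \times h(A)$.
So the composite is an equivalence, because $Y$ is hypercomplete.
The second map is an equivalence by Corollary~\ref{co:bounded}, because
$V \oplus P \to V \oplus A$ is a $\delta$-equivalence.
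So the first map is an equivalence as well.
Its inverse is induced by the projection $r : V \oplus P \to V$.
The same applies to $Y'$.

Let $z \in \bar{X}(V \oplus P)$ be given by the generator of $P_0 = k$.
Then $r_* z = 0$.
By the previous paragraph for $Y'$, we have $|z| = |0|$ in $\|\bar{X}\|_1$, so $z$ lifts to
some $x \in X(V \oplus P)$.
Let $x'$ be the image of $x$ under $V \oplus P \to V \to V \oplus P$.
It lies over $0 \in \bar{X}(V \oplus P)$, and $r_* x = r_* x'$.
By the previous paragraph for $Y$, we have $g(x) = g(x')$.

Now apply $\rho$.
The map $\rho g$ is an $Hk$-equivalence in the slice of $\cH$ over $\rho h(V)$.
So the composite
\[
  \rho X \times \rho h(V) \lra \rho X \lra \rho \bar{X} \simeq \Omega^\infty Z
\]
factors through $\rho g$.
Hence $\rho z : \rho h(V \oplus P) \to \Omega^\infty Z$ is null.
Restrict it along the morphism $V \oplus P \to V \oplus Q$.
The object $V \oplus Q$ lies in $\cC^\circ$, so by the Yoneda lemma the image of $z$ in
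\[
  \pi_0\, \Omega^\infty Z(V \oplus Q) = H_0(V_0) \oplus k
\]
is zero.
But this image is the generator of the second summand, a contradiction.
\end{proof}

\begin{cor}\label{co:main}
In this model, for each $i$, none of the following subuniverses of $\UU_i$ is reflective:
the hypercomplete types, the $Hk$-local types, and the $H\Z$-local types.
\end{cor}

\begin{proof}
By the remarks before Theorem~\ref{th:main}, each of the three consists of hypercomplete
types and contains $K(M,n)$ for every $k$-vector space $M$ in $\UU_i$.
We show that $X$ has no reflection into any subuniverse with these two properties.

Suppose that $\eta : X \to Y$ is a reflection, in some non-empty context, and let $F$ be
the cofibre of $k[\eta]$.
By Theorem~\ref{th:main}, the homotopy sheaves of $F$ are not all zero.
As $F$ is connective, there is a lowest non-zero one, $M = \pi_n F$.
It is a reduced homology group of the cofibre of $\eta$, so it lies in $\UU_i$.
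The truncation map $F \to \Sigma^n M$ is not null.
However, $\Map(F, \Sigma^n M)$ is a fibre of
$\Map(Y, K(M,n)) \to \Map(X, K(M,n))$, which is an equivalence.
This is a contradiction.
\end{proof}

\begin{rem}
By~\cite[Proposition~2.8]{Chr}, a truncated type is small as soon as its set of components
and its homotopy groups are small.
This does not extend to hypercomplete types.
The hypercompletion of $X$ in the $\infty$-topos $\cE$ is a type in $\VV$ with the same
truncations as $X$, and by Theorem~\ref{th:main} it is not equivalent to a type in any $\UU_i$.
\end{rem}

\section{A non-accessible hypercompletion}\label{se:non-accessible}

For the second model, we keep the objects $A_\alpha$ and discard the tower.

\begin{thm}\label{th:non-accessible}
There is a model of homotopy type theory with $\AC_\infty$ in which, for each $i$,
the hypercomplete types in $\UU_i$ form a lex modality that is not accessible.
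\end{thm}

\begin{proof}
Let $\cB$ be the $\infty$-category of families $V = (V_\alpha)_{\alpha < \theta}$ of
perfect complexes over $k$, all but finitely many of them zero.
Let $\cF$ be the $\infty$-topos of sheaves on $\cB^{\mathrm{op}}$ for the topology of
non-empty sieves.
Each $V$ splits naturally as $V_{<\gamma} \oplus V_{\geq \gamma}$.

\emph{The model.}
Put $V^\gamma = V_{<\gamma}$, and call a map a $\delta$-equivalence if it is an
equivalence on $V_{<\delta}$.
Formula~\eqref{eq:pullback} holds with a single term, and~\eqref{eq:Lan} becomes
$(\Lan Y)(V) \simeq Y(V_{<\delta})$.
Proposition~\ref{pr:Lan} is now immediate, since $V \mapsto V_{<\delta}$ preserves pushouts.
Lemmas~\ref{le:sheaves} and~\ref{le:atom} and the remaining results of
Sections~\ref{se:bounded} and~\ref{se:universes} hold with the same proofs, ignoring
the markings.
We get subcategories $\cF_\delta$ and $\cK_{\kappa_i}$ of $\cF$, and universes $\UU_i$
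making $\cF$ a model.

\emph{Hypercompletion exists.}
The object $0$ is terminal in $\cB$.
Every non-empty sieve on $V$ therefore has the terminal object $V \to 0$, so constant
presheaves are sheaves.
Let $\natural Y$ be the constant sheaf on $Y(0)$.
The natural map $Y \to \natural Y$ is a reflection onto the constant sheaves, and
$\natural$ preserves finite limits and colimits.
Each $h(V)$ is $\infty$-connected, by the argument given for $h(A)$ in
Theorem~\ref{th:main}.
Passing to colimits, $Y \to \natural Y$ is $\infty$-connected for every $Y$.
By Whitehead's theorem for spaces, a map is thus $\infty$-connected if and only if
$\natural$ inverts it.

A map $B \to \Gamma$ in $\cK_{\kappa_i}$ factors in $\cK_{\kappa_i}$ as
\[
  B \lra \Gamma \times_{\natural \Gamma} \natural B \lra \Gamma .
\]
The first map is $\infty$-connected and the second is right orthogonal to all
$\infty$-connected maps.
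So this is a fibrewise reflection into the hypercomplete types.
Reflections are unique, so they descend along the cover of $\UU_i$ by such $\Gamma$.
Thus the hypercomplete types in $\UU_i$ are reflective.
Being a class of null types, they are $\Sigma$-closed, so they form a modality.
Its connected types are the $\infty$-connected types.
These are closed under identity types, so the modality is lex~\cite[Theorem~3.1]{RSS}.

\emph{Choice holds.}
Effective epimorphisms are detected by $Y \mapsto Y(0)$, and $Y(0)$ is the space of
global sections.
So it suffices to check $\AC_\infty$ in the empty context.
There, a set $S$ is a constant sheaf, since $S \to \natural S$ is an $\infty$-connected map
of sets.
The global sections of $\prod_{s : S} Y_s$ are then $\prod_s Y_s(0)$, which is non-empty if
each factor is.

\emph{Hypercompletion is not accessible.}
Suppose that, in some non-empty context, a family of maps in $\UU_i$ presents it.
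By the proof of Theorem~\ref{th:model}, over some $h(V)$ this family is pulled back from
$\cK_{\kappa_i}$.
Restricting along $1 = h(0) \to h(V)$, we get a presentation in the empty context by a map
$f : A \to B$ over $I$, with all three objects in $\cF_\delta$ for some $\delta < \kappa_i$.
The map $f$ is $\infty$-connected, since hypercompletion inverts it.

Let $T(V) = \Omega^\infty V_\delta$.
This presheaf is representable.
It is also a sheaf: for any $V \to V'$, the cofibre of the map from $V$ to the iterated
pushouts is the cosimplicial object $[m] \mapsto \bigoplus_{[m]} V'/V$, whose totalization
is zero.
So $T$ is an $\infty$-connected type in $\UU_i$ that is not contractible.
In particular, it is not hypercomplete.
We reach a contradiction by showing that it is $f$-local.

We have $h(V) \simeq h(V_{<\delta}) \times h(V_{\geq \delta})$, and any $p : h(V) \to I$
factors through the first factor.
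So $f_p$ is the product of $h(V_{\geq \delta})$ with an $\infty$-connected map in $\cF_\delta$.
The functor
\[
  Y \longmapsto \Map(Y \times h(V_{\geq \delta}), T)
\]
on $\cF_\delta$ takes colimits to limits.
It inverts $h(W) \to 1$ whenever $W = W_{<\delta}$, by the formula for $T$.
So it inverts each $Y \to \natural Y$, and hence every $\infty$-connected map in $\cF_\delta$.
Therefore $T$ is local for every $f_p$.
\end{proof}

\section{The relationship to past work}\label{se:pastwork}

\subsection{Large families of maps}

In spaces, localization at a large family is a matter of large cardinals.
Casacuberta, Scevenels and Smith~\cite{CSS} showed that Vop\v{e}nka's principle makes every
localization accessible, and gave a non-accessible one assuming that there are no measurable
cardinals.
Christensen~\cite{Chr} constructed their example in homotopy type theory.
Casacuberta and Guti\'errez~\cite{CG} showed that the existence of localizations at all classes
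of maps is equivalent to the weak Vop\v{e}nka principle.

Our obstruction is of a different kind.
The localizations we consider exist in ZFC, and our models can be built whether or not
Vop\v{e}nka's principle holds.
Theorem~\ref{th:non-accessible} complements~\cite{Chr} with an example that is lex and was
not designed for the purpose.
In the positive direction, choice principles are known to control the convergence of Postnikov
towers; see Anel and Barton~\cite{AB}.

\subsection{The method}

Topologies in which all non-empty sieves cover give the atomic toposes of Barr and
Diaconescu~\cite{BD}, which generalize permutation models of set theory.
Roberts~\cite{Rob} used a class-sized topos of this kind, with a boundedness condition on its
objects, to refute the weak choice principle WISC.
The principle that a construction of bounded rank cannot separate a long well-order from an
ill-founded order is familiar from Lopez-Escobar's theorem~\cite{LE}, and
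Section~\ref{se:bounded} can be seen as a homotopical instance of it.

The closest earlier impossibility result that we know is due to Lumsdaine and
Shulman~\cite{LS}, building on Blass~\cite{Bla}.
Assuming the consistency of large cardinals, they give a higher inductive type that cannot be
built from pushouts and the natural numbers, using a model in which all types are sets.
Here the universes are univalent and already closed under all accessible localizations.

\subsection{What remains open}

The type $X$ comes from the model, and we do not claim that it is given by a closed term.
For instance, we do not know whether one can prove that $S^2$ has a hypercompletion.
We also do not know whether the axiom of choice for sets implies that hypercompletion exists.
Finally, Buchholtz, de Jong and Rijke~\cite{BdJR} ask for a modality whose connected types are
those with contractible suspension.
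This condition is more restrictive than the vanishing of homology groups, and our argument
does not apply to it.

\end{document}
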